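# Return words and the mixed Littlewood conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the real numbers whose continued fraction contains every factor of some nonperiodic uniformly recurrent tree word, such as an Arnoux–Rauzy word or a coding of a regular interval exchange. Nothing is assumed about the rest of the expansion. We prove that these numbers have good rational approximations in every primitive residue class, with a constant independent of the modulus. They therefore satisfy the mixed Littlewood conjecture, and the Lagrange constants of their Möbius images decay at the fastest possible rate. The proof rests on the subgroups of the free group generated by return words.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Return groups. 4. Eventually connected words. 5. Approximation in residue classes. 6. The $p$-adic conjecture.

## 1 Introduction

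The subject of this paper is the continued fraction of a possible counterexample to the mixed Littlewood conjecture. We begin with the conjecture and with what is known about such expansions.

Let $\mathcal D=(D_k)_{k\ge0}$ be a strictly increasing sequence of integers with $D_0=1$, each dividing the next. Set $|Q|_{\mathcal D}=\inf\{1/D_k : D_k\mid Q\}$. De Mathan and Teulié [10] conjectured that every real number $\alpha$ satisfies
$$\inf_{Q\ge1}\ Q\,\|Q\alpha\|\,|Q|_{\mathcal D}=0,\tag{1.1}$$
where $\|\cdot\|$ is the distance to the nearest integer. This is the *mixed Littlewood conjecture*. The case $D_k=p^k$ with $p$ prime is the *$p$-adic Littlewood conjecture*. Only irrational numbers with bounded partial quotients need to be considered. Einsiedler and Kleinbock [8] showed that the exceptions to the $p$-adic conjecture have Hausdorff dimension zero.

The *Lagrange constant* of $\alpha$ is $c(\alpha)=\liminf_{Q\to\infty}Q\|Q\alpha\|$. Badziahin, Bugeaud, Einsiedler and Kleinbock ask whether $c(n\alpha)$ tends to $0$ [2, Problem 3.2]. This property implies (1.1) for every $\mathcal D$. They prove that $c(n\alpha)=O(1/n)$ when a suffix of the expansion of $\alpha$ is recurrent. They also prove the $p$-adic conjecture for expansions of positive entropy.

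For the remaining expansions, one looks at limit words, that is, at infinite words whose prefixes all occur infinitely often in the expansion. The $p$-adic conjecture holds when there is a periodic limit word, by a theorem of Bugeaud, Drmota and de Mathan [6]. Badziahin [1] extended this to limit words of complexity $n+O(1)$ and to a family of recursively constructed words. His paper is the closest to the present one.

Tree words, also called dendric words, were introduced in [3]. They include the Sturmian words, the Arnoux–Rauzy words and the codings of regular interval exchanges. Their complexity on $k$ letters is $(k-1)n+1$.

Our main result (Theorem 5.1) applies as soon as one limit word is a nonperiodic uniformly recurrent tree word. More generally, this limit word may be any nonperiodic morphic image of an eventually connected word. We show that there is then a constant $C$ such that the inequality
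$$|Q|\,|Q\alpha-P|\le C$$
has infinitely many solutions $(P,Q)$ in every primitive residue class, whatever the modulus.

It follows that (1.1) holds for every $\mathcal D$. It also follows that $c(M\alpha)$ has order $1/|\det M|$ for every nonsingular integer matrix $M$ with coprime entries (Corollary 5.2). In many cases we obtain the exact value $c(M\alpha)=c(\alpha)/|\det M|$ (Theorem 5.4). For the $p$-adic conjecture a weaker hypothesis is enough (Theorem 6.1).

We also show that a complexity bound of [2] is optimal. If $n\,c(n\alpha)$ is unbounded, then the number of factors of length $n$ of the expansion exceeds $n$ by a quantity tending to infinity [2, Corollary 3.4]. We prove that no rate of growth can be prescribed for this quantity (Theorem 5.6).

We do not settle either conjecture for all real numbers. Nor do we settle them for all expansions of linear complexity.

Section 2 fixes the notation and states the strong approximation theorem. In Section 3, we attach a subgroup of the free group to an infinite word and study its finite images. In Section 4, we show that this subgroup gives a large group of matrices when the word is eventually connected. Section 5 contains the main result, the exact formula and the optimality statement. Section 6 treats the $p$-adic conjecture.

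## 2 Preliminaries

We collect here what is needed about words, continued fractions and groups of integer matrices.

### 2.1 Words

Alphabets are finite. The free group on $A$ is denoted $F_A$ and the empty word $\varepsilon$. For an infinite word $x$, we write $\mathrm{Fac}(x)$ for its set of factors and $\rho_x(n)$ for the number of its factors of length $n$.

The word $x$ is *recurrent* if each of its factors occurs infinitely often. It is *uniformly recurrent* if each of its factors occurs in all sufficiently long factors.

An infinite word $y$ is a *limit word* of $x$ if every prefix of $y$ occurs infinitely often in $x$. Thus a recurrent word is a limit word of itself.

### 2.2 Continued fractions

Let $A$ be a finite set of positive integers. For $x=a_0a_1\cdots\in A^{\mathbb N}$, set $[x]=[a_0;a_1,\ldots]$. Every irrational number with bounded partial quotients has this form, up to adding an integer. Let $\mu:F_A\to\mathrm{GL}_2(\mathbb Z)$ be the morphism defined by
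$$\mu(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix}.$$

Let $P_j/Q_j$ be the convergents of $\alpha=[x]$. Set $\theta_j=Q_j\alpha-P_j$ and $\alpha_j=[a_ja_{j+1}\cdots]$. We use the following classical formulas, for $j\ge1$:
$$\mu(a_0\cdots a_j)=\begin{pmatrix}P_j&P_{j-1}\\Q_j&Q_{j-1}\end{pmatrix},\qquad \theta_{j-1}=-\alpha_{j+1}\theta_j,\qquad|\theta_j|<|\theta_{j-1}|<\frac1{Q_j},\tag{2.1}$$
$$Q_j|\theta_j|=\frac1{\alpha_{j+1}+[0;a_j,\ldots,a_1]}.\tag{2.2}$$

Vectors are columns unless we say otherwise. An integer vector or matrix is *primitive* if its entries are coprime. For $v=(P,Q)^t$, set
$$|v|=|P|+|Q|,\qquad N_\alpha(v)=|Q|\,|Q\alpha-P|.$$
Then $c(\alpha)$ is the lower limit of $N_\alpha(v)$ for $v\in\mathbb Z^2$ and $|Q|\to\infty$.

**Lemma 2.1.** *Let $e=(e_1,e_2)^t$ be a nonzero integer vector and let $v=(P,Q)^t=\mu(a_0\cdots a_j)e$ with $j\ge1$. Then*
$$N_\alpha(v)\le|e|^2,\qquad N_\alpha(v)\le|e|\,|e_1-\alpha_{j+1}e_2|.$$
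*Moreover, $|Q|$ tends to infinity with $j$.*

*Proof.* By (2.1), we have $|Q|\le|e|Q_j$ and
$$Q\alpha-P=e_1\theta_j+e_2\theta_{j-1}=(e_1-\alpha_{j+1}e_2)\theta_j.$$
Both inequalities follow. Finally, $Q\alpha-P$ tends to $0$, the vector $v$ is nonzero and $\alpha$ is irrational. Thus $|Q|\to\infty$. ∎

A nonsingular integer matrix $M=(m_{ij})$ acts on irrational numbers by $M\alpha=(m_{11}\alpha+m_{12})/(m_{21}\alpha+m_{22})$. The next lemma is standard.

**Lemma 2.2.** *Let $M$ be a primitive matrix with $n=|\det M|\neq0$. Then $c(M\alpha)\ge c(\alpha)/n$. Moreover, there is a primitive vector $z$ such that*
$$c(M\alpha)\le\frac1n\liminf_i N_\alpha(v_i)$$
*for every sequence of integer vectors $v_i\equiv z\pmod n$ whose second coordinates tend to infinity in absolute value.*

*Proof.* Set $\beta=M\alpha$ and $\tau=m_{21}\alpha+m_{22}\ne0$. For $v=(P,Q)^t$ and $Mv=(P',Q')^t$, we have
$$Q'\beta-P'=\frac{\det M}{\tau}(Q\alpha-P),\qquad Q'=\tau Q-m_{21}(Q\alpha-P).$$
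If $|Q|\to\infty$ while $N_\alpha(v)$ stays bounded, then $|Q'|\to\infty$ and
$$N_\beta(Mv)=(n+o(1))N_\alpha(v).\tag{2.3}$$
Thus $c(\beta)\le n\,c(\alpha)$. The same inequality for the adjugate of $M$ gives $c(\alpha)\le n\,c(\beta)$.

Since $M$ is primitive, its Smith normal form is $\mathrm{diag}(1,n)$. So there is a primitive vector $z$ with $Mz\equiv0\pmod n$. If $v\equiv z\pmod n$, then $Mv/n$ is an integer vector and $N_\beta(Mv/n)=N_\beta(Mv)/n^2$. We conclude by (2.3). ∎

### 2.3 Large groups of matrices

We call a subgroup $\Delta$ of $\mathrm{GL}_2(\mathbb Z)$ *large* if it contains a nonabelian free group. In this case $\Delta\cap\mathrm{SL}_2(\mathbb Z)$ contains a finitely generated subgroup which is Zariski dense in $\mathrm{SL}_2$. By the strong approximation theorem [11, 12], the closure of such a subgroup in $\mathrm{SL}_2(\widehat{\mathbb Z})$ is open. We use this in the following form.

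**Theorem 2.3.** *Let $\Delta$ be a large group. There is an integer $N\ge1$ such that, for every $n\ge1$ and every $g\in\mathrm{SL}_2(\mathbb Z)$ with $g\equiv I\pmod N$, some $\delta\in\Delta$ satisfies $\delta\equiv g\pmod n$.*

**Corollary 2.4.** *Let $\Delta$ be a large group.*

(i) *There is a finite set $E$ of primitive vectors with the following property. For every $n\ge1$ and every primitive vector $z$, one has $\delta e\equiv z\pmod n$ for some $\delta\in\Delta$ and $e\in E$.*

(ii) *There is a constant $\kappa>0$ such that, for every $n\ge1$ and every primitive row vector $\lambda$, the set $\lambda\Delta$ meets at least $\kappa n^2$ classes modulo $n$.*

*Proof.* Let $K$ be the kernel of the reduction of $\mathrm{SL}_2(\mathbb Z)$ modulo $N$, and let $Kg_1,\ldots,Kg_h$ be its cosets. Let $E$ be the set of first columns of the $g_i$. Every primitive vector is the first column of a matrix of $\mathrm{SL}_2(\mathbb Z)$, so it belongs to $KE$. Theorem 2.3 now gives (i).

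The orbit of $\lambda$ under $\mathrm{SL}_2(\mathbb Z/n\mathbb Z)$ has $n^2\prod_{p\mid n}(1-p^{-2})\ge n^2/2$ elements. The image of $\Delta$ modulo $n$ contains a subgroup of index at most $h$ of this group. Thus (ii) holds with $\kappa=1/(2h)$. ∎

A matrix is *hyperbolic* if its eigenvalues have different absolute values. By the ping-pong lemma, two hyperbolic matrices with no common fixed point on the projective line generate a large group.

**Lemma 2.5.** *If two words $r,s\in A^+$ do not commute, then $\mu(r)$ and $\mu(s)$ generate a large group.*

*Proof.* The matrix $\mu(r)$ is hyperbolic. Its fixed points are the quadratic number $[r^\omega]>1$ and its conjugate, which lies in $(-1,0)$. The same holds for $s$. Since $rs\ne sr$, we have $r^\omega\ne s^\omega$. Hence the four fixed points are distinct. ∎

## 3 Return groups

In this section, the alphabet $A$ is arbitrary. We attach a subgroup of $F_A$ to an infinite word and show that its finite images can be read on prefixes.

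### 3.1 The stable group

Let $y$ be an infinite word and let $w$ be a prefix of $y$. The set of *return words* to $w$ is
$$\Gamma_y(w)=\{r\in A^*\mid rw\in\mathrm{Fac}(y)\cap wA^*\}.$$
The *return group* $G_y(w)$ is the subgroup of $F_A$ which it generates. If $w$ is a prefix of $w'$, then $\Gamma_y(w')\subset\Gamma_y(w)$. The *stable group* of $y$ is the decreasing intersection
$$H_y=\bigcap_wG_y(w),$$
taken over all prefixes $w$ of $y$.

**Example 3.1.** The Chacon word $y$ is the limit of the words defined by $B_0=a$ and $B_{k+1}=B_kB_kbB_k$. Both $B_k$ and $B_kb$ are return words to $B_k$. Thus $b\in H_y$.

**Example 3.2.** The period doubling word $y$ is the fixed point of $\sigma:a\mapsto ab,\ b\mapsto aa$. For each $k$, there is a word $w$ of length $2^k-1$ such that $\{\sigma^k(a),\sigma^k(b)\}=\{wa,wb\}$. These two words are return words to $w$. Thus $b^{-1}a\in H_y$.

### 3.2 Morphisms into finite groups

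For a uniformly recurrent tree word, it is shown in [4, Section 6.1] that the return words to any factor take all values under any morphism onto a finite group. The next statement is a version of this fact for arbitrary words. The link between return words and finite group extensions is also studied in [5].

**Proposition 3.3.** *Let $y$ be an infinite word and let $\varphi$ be a morphism from $F_A$ into a finite group. For every $h\in H_y$ and every prefix $w$ of $y$, there is a word $r$ such that $rw$ is a prefix of $y$ and $\varphi(r)=\varphi(h)$.*

*Proof.* For a prefix $w$ of $y$, set
$$K(w)=\{\varphi(r)\mid rw\text{ is a prefix of }y\}.$$
These finite sets contain the identity and decrease as $w$ grows. So they are all equal to the same set $K$ for $w$ long enough. It suffices to prove that $\varphi(H_y)\subset K$. Fix $w$ with $K(w)=K$.

Let $g,g'\in K$. Choose $r$ such that $rw$ is a prefix of $y$ and $\varphi(r)=g$. Since $g'\in K(rw)$, there is a word $r'$ such that $r'rw$ is a prefix of $y$ and $\varphi(r')=g'$. Thus $g'g\in K$. Since $K$ is finite, it is a group.

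Now let $r\in\Gamma_y(w)$, and choose $s$ such that $srw$ is a prefix of $y$. Since $rw$ begins with $w$, the word $sw$ is also a prefix of $y$. Hence $\varphi(s)$ and $\varphi(sr)$ are in $K$, and so is $\varphi(r)$. This shows that $\varphi(G_y(w))\subset K$. ∎

**Corollary 3.4.** *Let $y$ be a limit word of $x$ and let $\varphi$ be a morphism from $F_A$ into a finite group. There are arbitrarily long prefixes $u$ of $x$ with the following property. For every $h\in H_y$, there is a word $r$ such that $ur$ is a prefix of $x$ and $\varphi(r)=\varphi(h)$.*

*Proof.* By Proposition 3.3, each element of the finite set $\varphi(H_y)$ is the image of a prefix of $y$. Let $t$ be the longest of the prefixes so chosen. Since $t$ occurs infinitely often in $x$, there are arbitrarily long words $u$ such that $ut$ is a prefix of $x$. ∎

## 4 Eventually connected words

We now describe a class of words whose stable group can be computed.

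### 4.1 Extension graphs

Let $y$ be a uniformly recurrent word in which every letter of $A$ occurs, and set $S=\mathrm{Fac}(y)$. The *extension graph* of $u\in S$ is the following bipartite graph. Its left vertices are the letters $a$ such that $au\in S$, and its right vertices are the letters $b$ such that $ub\in S$. An edge joins $a$ and $b$ when $aub\in S$.

We say that $y$ is *eventually connected*, with threshold $m$, if the extension graph of every factor of length at least $m$ is connected. We say that it is *connected* if one can take $m=0$. Uniform recurrence is part of both definitions.

If all extension graphs are trees, then $y$ is a *tree word* [3]. If all but finitely many are trees, it is *eventually dendric* [7].

**Example 4.1.** Sturmian words, Arnoux–Rauzy words and natural codings of regular interval exchanges are uniformly recurrent tree words (see [4, Section 5.1]). They are therefore connected.

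### 4.2 Rauzy graphs

The following theorem is known. The case $m=0$ is proved in [3], and the eventual stability of return groups is studied in [9]. We include a proof, which follows the method of [3].

**Theorem 4.2.** *Let $y$ be eventually connected with threshold $m$. Then $G_y(w)=H_y$ for every prefix $w$ of length at least $m$. If $y$ is connected, then $H_y=F_A$.*

*Proof.* Let $w_n$ be the prefix of $y$ of length $n$. The *Rauzy graph* $R_n$ has vertex set $S\cap A^n$ and edge set $S\cap A^{n+1}$. An edge goes from its prefix of length $n$ to its suffix of length $n$, and its label is its first letter. A path may use an edge backwards, which contributes the inverse of the label. Let $\Pi_n\subset F_A$ be the group of labels of the closed paths at $w_n$. Note that $\Pi_0=F_A$.

We first show that $\Pi_{n+1}=\Pi_n$ for $n\ge m$. Deleting last letters defines a graph morphism from $R_{n+1}$ to $R_n$. It preserves labels and is surjective on edges. In particular $\Pi_{n+1}\subset\Pi_n$.

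Consider two vertices $ub,ub'$ above the same vertex $u$. If $aub,aub'\in S$, these two edges have the same origin $au$ and the same label $a$. Then $ub$ and $ub'$ are joined by a path with label $a^{-1}a=1$. Since the extension graph of $u$ is connected, any two vertices above $u$ are joined by a path with label $1$.

We may therefore lift a closed path at $w_n$ edge by edge, and join the lifts to each other and to $w_{n+1}$ by paths with label $1$. This gives $\Pi_n\subset\Pi_{n+1}$.

Now fix $k\ge m$. If $r\in\Gamma_y(w_k)$, the successive factors of length $k+1$ of $rw_k$ form a closed path at $w_k$ with label $r$. Thus $G_y(w_k)\subset\Pi_k=\Pi_m$.

For the converse, choose $n\ge k$ such that $w_k$ occurs in every word of $S\cap A^n$. For a vertex $u$ of $R_n$, let $s(u)$ be the shortest word such that $s(u)w_k$ is a prefix of $u$. Consider an edge from $u$ to $u'$ with label $a$. Both $s(u)w_k$ and $as(u')w_k$ are prefixes of the word $au'\in S$, and the first is not longer than the second. Hence
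$$s(u)^{-1}\,a\,s(u')\in\Gamma_y(w_k).$$
We multiply these elements, or their inverses, along a closed path at $w_n$. Since $s(w_n)=\varepsilon$, the product is the label of the path. Thus $\Pi_m=\Pi_n\subset G_y(w_k)$.

We have proved that $G_y(w_k)=\Pi_m$ for all $k\ge m$, which gives both assertions. ∎

**Corollary 4.3.** *Let $y$ be a nonperiodic word on positive integers. If $y=f(t)$, with $t$ eventually connected and $f$ a nonerasing morphism, then $\mu(H_y)$ is large.*

*Proof.* For every prefix $w$ of $t$, we have $f(\Gamma_t(w))\subset\Gamma_y(f(w))$. The words $f(w)$ are arbitrarily long prefixes of $y$, and so $f(H_t)\subset H_y$.

By Theorem 4.2, there is a prefix $w$ of $t$ with $\Gamma_t(w)\subset H_t$. Cutting $t$ at the beginning of each occurrence of $w$, we write $t=r_1r_2\cdots$ with nonempty words $r_i\in\Gamma_t(w)$. If the words $f(r_i)$ commuted pairwise, they would be powers of a single word, and $y$ would be periodic. So $H_y$ contains two words which do not commute, and Lemma 2.5 applies. ∎

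## 5 Approximation in residue classes

From now on, $x$ is an infinite word on a finite set $A$ of positive integers, and $\alpha=[x]$. We first state the main result and its consequences, and then prove it. The last two subsections concern its sharpness.

### 5.1 Main result

**Theorem 5.1.** *Assume that $x$ has a limit word $y$ such that $\mu(H_y)$ is large. This holds in particular if $y$ is nonperiodic and is the image of an eventually connected word by a nonerasing morphism.*

*Then there is a constant $C$ with the following property. For every $n\ge1$ and every primitive vector $z$, there are integers $P,Q$, with $|Q|$ arbitrarily large, such that*
$$(P,Q)^t\equiv z\pmod n\qquad\text{and}\qquad|Q|\,|Q\alpha-P|\le C.$$

**Corollary 5.2.** *Under the hypothesis of Theorem 5.1, the following hold.*

(i) *The number $\alpha$ satisfies the mixed Littlewood conjecture (1.1) for every sequence $\mathcal D$.*

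(ii) *For every nonsingular primitive matrix $M$,*
$$\frac{c(\alpha)}{|\det M|}\le c(M\alpha)\le\frac{C}{|\det M|}.$$
*In particular, $c(n\alpha)\le C/n$ for all $n\ge1$.*

(iii) *For every prime $p$ and every $\zeta\in\mathbb Q_p$,*
$$\inf_{P,Q\ge1}\ \max(P,Q)\,|Q\alpha-P|\,|Q\zeta-P|_p=0.$$

Assertion (ii) answers Problem 3.2 of [2] for these numbers. Assertion (iii) is the generalized $p$-adic Littlewood conjecture of [2, Section 4] for the pair $(\alpha,\zeta)$.

*Proof.* For (i), take $n=D_k$ and $z=(1,0)^t$. Then $D_k$ divides $Q$, so the infimum in (1.1) is at most $C/D_k$.

Assertion (ii) follows from Theorem 5.1 and Lemma 2.2.

For (iii), choose a primitive vector $z$ with $|z_2\zeta-z_1|_p\le p^{-k}$. One can take $z_2=1$ if $\zeta\in\mathbb Z_p$, and $z_1=1$ otherwise. Theorem 5.1 with $n=p^k$ gives $P,Q$ such that
$$|Q\zeta-P|_p\le p^{-k}\max(1,|\zeta|_p).$$
We take $|Q|$ large and change both signs if needed, so that $0<P\le(\alpha+1)Q$. The product in (iii) is then at most $(\alpha+1)C\max(1,|\zeta|_p)p^{-k}$. ∎

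**Example 5.3.** Let $y$ be the natural coding of a regular exchange of four intervals, written on $\{1,2,3,4\}$. Let $u_k$ be its prefix of length $2^k$ and set
$$x=u_1\,5\,u_2\,5\,u_3\,5\cdots.$$
Each word $5u_k5$ with $k\ge2$ occurs exactly once in $x$. So no suffix of $x$ is recurrent, and the criterion of [2] does not apply. Since $y$ is a limit word of $x$, Corollary 5.2 applies to $[x]$.

### 5.2 Proof of the main result

*Proof of Theorem 5.1.* The sufficient condition given in the statement is Corollary 4.3.

Let $E$ be the finite set given by Corollary 2.4 (i) for the group $\mu(H_y)$, and set
$$C=\max_{e\in E}|e|^2.$$

Fix $n$ and $z$. Let $\varphi:F_A\to\mathrm{GL}_2(\mathbb Z/n\mathbb Z)$ be the reduction of $\mu$ modulo $n$. Let $u$ be a prefix of $x$ of length at least $2$ given by Corollary 3.4.

The vector $\mu(u)^{-1}z$ is primitive. So there are $e\in E$ and $h\in H_y$ such that
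$$\mu(h)e\equiv\mu(u)^{-1}z\pmod n.$$
By the choice of $u$, there is a word $r$ such that $ur$ is a prefix of $x$ and $\mu(r)\equiv\mu(h)\pmod n$.

Set $v=\mu(ur)e$. Then $v\equiv z\pmod n$, and $N_\alpha(v)\le C$ by Lemma 2.1. The word $u$ can be taken arbitrarily long and $E$ is finite. By the same lemma, the second coordinate of $v$ is therefore arbitrarily large in absolute value. ∎

### 5.3 An exact formula

When $x$ itself is connected, the lower bound of Corollary 5.2 (ii) is usually attained.

**Theorem 5.4.** *Let $x$ be a connected word on an alphabet $A$ of at least two positive integers. Let $d$ be the greatest common divisor of the differences $a-b$ for $a,b\in A$. For every nonsingular primitive matrix $M$ whose determinant is prime to $d$, one has*
$$c(M\alpha)=\frac{c(\alpha)}{|\det M|}.$$

*Proof.* Set $n=|\det M|$ and
$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
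We have $\mu(a)=T^aJ$, and thus $\mu(a)\mu(b)^{-1}=T^{a-b}$. Hence $T^d\in\mu(F_A)$. Since $d$ is prime to $n$, the image of $\mu(F_A)$ modulo $n$ contains $T$, and therefore $J$. The matrices $T$ and $JTJ$ generate $\mathrm{SL}_2(\mathbb Z)$. So this image contains $\mathrm{SL}_2(\mathbb Z/n\mathbb Z)$.

Let $z$ be given by Lemma 2.2 and let $j\ge1$. By Theorem 4.2, we have $H_x=F_A$. Thus there is an $h\in H_x$ with $\mu(h)(P_j,Q_j)^t\equiv z\pmod n$.

We apply Proposition 3.3 to $y=x$ and $w=a_0\cdots a_{2j}$. It gives a word $r$ such that $rw$ is a prefix of $x$ and $\mu(r)\equiv\mu(h)\pmod n$. The index $j'=j+|r|$ satisfies
$$(P_{j'},Q_{j'})^t\equiv z\pmod n,\qquad a_{j'+i}=a_{j+i}\quad\text{for }|i|\le j.$$
By (2.2), the difference $Q_{j'}|\theta_{j'}|-Q_j|\theta_j|$ tends to $0$ as $j\to\infty$. Since $c(\alpha)=\liminf_jQ_j|\theta_j|$, Lemma 2.2 gives $c(M\alpha)\le c(\alpha)/n$. It also gives the opposite inequality. ∎

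**Example 5.5.** Let $\alpha=[1;2,1,1,2,1,2,1,\ldots]$ be given by the Fibonacci word on $\{1,2\}$. Here $d=1$. Thus $c(M\alpha)=c(\alpha)/|\det M|$ for every nonsingular primitive matrix $M$.

No quadratic irrational has this property, since it is fixed by primitive matrices of arbitrarily large determinant.

### 5.4 Periodic limit words

The next result shows that a periodic limit word is not enough in Theorem 5.1. It also shows that the conclusion $\rho_x(n)-n\to\infty$ of [2, Corollary 3.4] cannot be given a rate.

**Theorem 5.6.** *Let $f:\mathbb N\to\mathbb N$ tend to infinity. There is a word $x$ on $\{1,2\}$, having $1^\omega$ as a limit word, such that $\rho_x(n)\le n+f(n)$ for infinitely many $n$ and*
$$\sup_{n\ge1}\ n\,c(n\alpha)=\infty.$$

We first bound the coordinates of a good approximation in a basis of convergents.

**Lemma 5.7.** *Let $x$ be a word on $\{1,2\}$ and assume that $n\,c(n\alpha)<C$. Then there are arbitrarily long prefixes $s$ of $x$ such that*
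$$(0,1)\,\mu(s)\,e\equiv0\pmod n$$
*for some integer vector $e$ with $0<|e|\le6C+2$.*

*Proof.* There are vectors $v=(P,Q)^t$, with $Q$ an arbitrarily large multiple of $n$, such that $N_\alpha(v)<C$. Choose $j$ with $Q_{j-1}\le Q<Q_j$. Set $s=a_0\cdots a_j$ and $e=\mu(s)^{-1}v$. Up to sign, the entries of $e$ are
$$PQ_i-QP_i=Q\theta_i-Q_i(Q\alpha-P),\qquad i=j-1,\ j.$$
We have $Q|\theta_i|<1$ and $Q_i\le3Q_{j-1}\le3Q$. So each entry is at most $3C+1$ in absolute value. Finally, $(0,1)\mu(s)e=Q$. ∎

*Proof of Theorem 5.6.* We take $x=b_1b_2\cdots$, where the block $b_i$ is the letter $2$ followed by $k_i-2$ letters $1$. We require that $k_i\ge3$, that the sequence $(k_i)$ be increasing, and that
$$f(k_i-1)\ge1+k_1+\cdots+k_{i-1}.\tag{5.1}$$

For $n=k_i-1$, a factor of length $n$ which starts in $b_i$ or later contains at most one letter $2$. There are at most $n+1$ such factors. Thus (5.1) gives $\rho_x(n)\le n+f(n)$.

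Set $U=\mu(1)$ and
$$V=\mu(2)U^{-2}=\begin{pmatrix}1&0\\1&-1\end{pmatrix}.$$
Then $V^2=I$ and $\mu(b_i)=VU^{k_i}$. The fixed points of $U$ are the golden ratio $\phi$ and its conjugate $\phi'$. The matrix $V$ sends them to $\phi^2$ and $\phi'^2$. Hence the group $\Delta_L$ generated by $V$ and $U^L$ is large for every $L\ge1$.

By Lemma 5.7, it suffices to find, for every $R\ge1$, an integer $n$ such that
$$(0,1)\,\mu(s)\,e\not\equiv0\pmod n\tag{5.2}$$
for all sufficiently long prefixes $s$ of $x$ and all $e$ with $0<|e|\le R$.

We do this in stages $R=1,2,\ldots$. At the start of a stage, finitely many blocks have been chosen, with product $u$. We also have an integer $L$ which must divide all later $k_i$. Initially $u=\varepsilon$ and $L=1$.

Let $n=F_m$ be a large Fibonacci number. Modulo $n$, the matrix $U^m$ is scalar and has determinant $\pm1$. Thus $U^{4m}\equiv I\pmod n$.

Call a row vector $\lambda$ modulo $n$ *bad* if $\lambda V^iU^te\equiv0\pmod n$ for some integers $i,t$ and some $e$ with $0<|e|\le R$. The matrices $V^iU^t$ take at most $8m$ values modulo $n$. For given $i,t,e$, the congruence has at most $Rn$ solutions $\lambda$, since the greatest common divisor of the entries of $V^iU^te$ is at most $R$. So there are at most $8m(2R+1)^2Rn$ bad vectors.

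By Corollary 2.4 (ii), the orbit of $(0,1)\mu(u)$ under $\Delta_L$ has at least $\kappa n^2$ elements modulo $n$, with $\kappa$ independent of $m$. Since $F_m/m\to\infty$, we can fix $m$ such that this orbit contains a vector $\lambda$ which is not bad.

The image of $\Delta_L$ modulo $n$ is finite. It is therefore generated, as a semigroup, by the matrices $VU^k$ with $L\mid k$. So we can append to $u$ a nonempty sequence of blocks, with all $k_i$ divisible by $L$, to obtain a word $u'$ with $(0,1)\mu(u')\equiv\lambda\pmod n$. Each new $k_i$ may be increased by any multiple of $4mL$. We use this freedom to meet the growth conditions on $(k_i)$.

We end the stage by replacing $L$ with $4mL$. Every later block then has matrix $V$ modulo $n$, and each of its nonempty prefixes has a matrix of the form $VU^t$. Hence every prefix $s$ of $x$ longer than $u'$ satisfies $(0,1)\mu(s)\equiv\lambda V^iU^t\pmod n$ for some $i,t$. Since $\lambda$ is not bad, (5.2) holds. ∎

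## 6 The $p$-adic conjecture

For the $p$-adic conjecture, one element of the stable group is enough. The passage to a limit in the proof below follows [2, Proposition 4.1] and [1]. The use of $p$-adic logarithms in this problem goes back to [10] and [6].

**Theorem 6.1.** *Assume that $x$ has a limit word $y$, not ultimately periodic, such that $\mu(H_y)$ contains an element of infinite order. Then $\alpha$ satisfies the $p$-adic Littlewood conjecture for every prime $p$.*

We begin with a lemma on quadratic $p$-adic numbers.

**Lemma 6.2.** *Let $F\subset\mathbb R$ be a quadratic field with an embedding $\iota:F\to\mathbb Q_p$. Let $\omega\in F\setminus\mathbb Q$ and $\eta\in\mathbb R\setminus F$. Then*
$$\inf_{e\in\mathbb Z^2\setminus\{0\}}|e|\,|e_1-\eta e_2|\,|\iota(e_1-\omega e_2)|_p=0.$$

*Proof.* Denote the conjugation of $F$ by $\xi\mapsto\xi'$. For $\xi=e_1-\omega e_2$, we have
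$$e_1-\eta e_2=B_1\xi+B_2\xi',\qquad B_1=\frac{\eta-\omega'}{\omega-\omega'},\quad B_2=\frac{\omega-\eta}{\omega-\omega'}.$$
Both $B_1$ and $B_2$ are nonzero.

The prime $p$ splits in $F$. Let $\mathfrak p$ be the prime ideal defined by $\iota$, and let $\pi$ be a totally positive generator of a positive power of $\mathfrak p$. Then $\pi\pi'|\iota(\pi)|_p=1$. Let $\epsilon\neq1$ be a totally positive unit.

The number $\pi/\pi'$ has nonzero valuation at $\mathfrak p$, while $\epsilon/\epsilon'$ is a unit different from $1$. These two positive numbers are thus multiplicatively independent. So the products $(\pi/\pi')^i(\epsilon/\epsilon')^j$, with $i\ge0$ and $j\in\mathbb Z$, are dense in $(0,\infty)$.

Choose a nonzero $\xi_0\in F$ such that $\xi_0\mathcal O_F\subset\mathbb Z+\mathbb Z\omega$ and such that $\xi_0/\xi_0'$ has the sign of $-B_2/B_1$. Each number $\xi=\xi_0\pi^i\epsilon^j$ with $i\geq 0$ has the form $e_1-\omega e_2$ for a nonzero integer vector $e$. We choose a sequence of these numbers such that $\xi/\xi'\to-B_2/B_1$.

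Along this sequence, $|e|=O(|\xi|)$ and $|e_1-\eta e_2|=o(|\xi'|)$. Since $|\xi\xi'|\,|\iota(\xi)|_p$ does not depend on $i$ and $j$, the product tends to $0$. ∎

*Proof of Theorem 6.1.* Assume that $Q\|Q\alpha\|\,|Q|_p\ge c_0>0$ for all $Q\ge1$. Let $w_k$ be the prefix of $y$ of length $k$, and set $\eta=[y]$. Since $y$ is not ultimately periodic, $\eta$ lies in no quadratic field.

Let $\Lambda_k$ be the set of row vectors $\lambda\in\mathbb Z_p^2$ for which there are arbitrarily long words $u$ such that $uw_k$ is a prefix of $x$ and
$$(0,1)\mu(u)\equiv\lambda\pmod{p^k}.$$
These sets are compact and decreasing. They are nonempty because $y$ is a limit word of $x$. So $\Lambda=\bigcap_{k\ge1}\Lambda_k$ is compact and nonempty. Its elements are nonzero modulo $p$.

Let $\lambda\in\Lambda$ and let $e$ be a nonzero integer vector. We apply our assumption to the vectors $\mu(u)e$, for long words $u$ as above, and let $k$ tend to infinity. The second inequality of Lemma 2.1 gives
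$$|e|\,|e_1-\eta e_2|\,|\lambda e|_p\ge c_0.\tag{6.1}$$
In particular, no element of $\Lambda$ is proportional to a rational vector.

Next, we show that $\Lambda\mu(h)\subset\Lambda$ for every $h\in H_y$. Let $\lambda\in\Lambda$ and $k\ge1$. By Proposition 3.3, there is a word $r$ such that $rw_k=w_l$ for some $l\ge k$ and $\mu(r)\equiv\mu(h)\pmod{p^k}$. If the words $u$ show that $\lambda\in\Lambda_l$, then the words $ur$ show that $\lambda\mu(h)\in\Lambda_k$.

Let $\gamma\in\mu(H_y)$ have infinite order. Replacing it by a power, we may assume that $\det\gamma=1$ and $\gamma\equiv I\pmod{p^2}$. Then $\gamma^t=\exp(t\log\gamma)$ is an analytic function of $t\in\mathbb Z_p$. Fix $\lambda\in\Lambda$. Since $\Lambda$ is closed, it contains $\lambda\gamma^t$ for all $t\in\mathbb Z_p$.

Suppose first that $\lambda$ is not a left eigenvector of $\gamma$. Then it is not a left eigenvector of $\log\gamma$. So the map sending $t$ to the class of $\lambda\gamma^t$ in $\mathbb P^1(\mathbb Q_p)$ has nonzero derivative at $0$. By the inverse function theorem, its image contains an open set, and hence a rational point. This is a contradiction.

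Thus $\lambda$ is a left eigenvector of $\gamma$. Since $\gamma$ has infinite order, we have $|\mathrm{tr}\,\gamma|\ge2$. In case of equality, the only eigenline of $\gamma$ is rational, which is excluded. So the eigenvalues of $\gamma$ generate a real quadratic field $F$.

The eigenvalue of $\lambda$ lies in $\mathbb Q_p$, which gives an embedding $\iota:F\to\mathbb Q_p$. The vector $\lambda$ is then proportional to $(1,-\iota(\omega))$ for some $\omega\in F\setminus\mathbb Q$. Now (6.1) contradicts Lemma 6.2. ∎

**Example 6.3.** Let $a,b$ be distinct positive integers. The matrices $\mu(b)$ and $\mu(b^{-1}a)$ have infinite order. By Examples 3.1 and 3.2, the $p$-adic Littlewood conjecture holds for $[x]$ whenever the Chacon word or the period doubling word on $\{a,b\}$ is a limit word of $x$.

Our method gives no information when $\mu(H_y)$ is finite for every limit word $y$ of $x$.

## References

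[1] D. Badziahin. On continued fraction expansion of potential counterexamples to $p$-adic Littlewood conjecture. arXiv:1406.3594.

[2] D. Badziahin, Y. Bugeaud, M. Einsiedler and D. Kleinbock. On the complexity of a putative counterexample to the $p$-adic Littlewood conjecture. *Compositio Math.* 151 (2015). Numbering as in arXiv:1405.5545.

[3] V. Berthé, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer and G. Rindone. Acyclic, connected and tree sets. *Monatsh. Math.* 176 (2015).

[4] V. Berthé, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer and G. Rindone. Maximal bifix decoding. *Discrete Math.* 338 (2015).

[5] V. Berthé, H. Goulet-Ouellet, C.-F. Nyberg-Brodda, D. Perrin and K. Petersen. Density of group languages in shift spaces. Preprint, 2024.

[6] Y. Bugeaud, M. Drmota and B. de Mathan. On a mixed Littlewood conjecture in Diophantine approximation. *Acta Arith.* 128 (2007).

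[7] F. Dolce and D. Perrin. Eventually dendric shift spaces. *Ergodic Theory Dynam. Systems* 41 (2021).

[8] M. Einsiedler and D. Kleinbock. Measure rigidity and $p$-adic Littlewood-type problems. *Compositio Math.* 143 (2007).

[9] F. Gheeraert, H. Goulet-Ouellet, J. Leroy and P. Stas. Stability properties for subgroups generated by return words. Preprint, 2024.

[10] B. de Mathan and O. Teulié. Problèmes diophantiens simultanés. *Monatsh. Math.* 143 (2004).

[11] C. R. Matthews, L. N. Vaserstein and B. Weisfeiler. Congruence properties of Zariski-dense subgroups I. *Proc. London Math. Soc.* 48 (1984).

[12] M. V. Nori. On subgroups of $\mathrm{GL}_n(\mathbb F_p)$. *Invent. Math.* 88 (1987).
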